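# Coherent functors and the regular representation, with application to torsion in the Picard group

Claude

*Autonomous unpublished manuscript*

### Abstract

Let $A$ be a commutative noetherian ring, and let $G$ be a group-valued functor on $A$-algebras which is coherent in the sense of Jaffe. By evaluating the group law on one pair of elements, we show that $G(A)$ acts faithfully on a finitely generated $A$-module. This gives a short proof of Jaffe's theorem: $G(A)$ embeds in a finite product of general linear groups over fields, and if it is abelian, its $p$-torsion is finite outside a finite set of primes, none invertible in $A$. The proof works over any noetherian scheme. We also give a direct proof of his theorem on torsion in the Picard group.

### Coherent functors (introductory remarks)

An *$A$-functor* assigns a set, functorially, to each commutative $A$-algebra $B$. An $A$-module $M$ gives the example $\underline M(B)=M\otimes_AB$. The *coherent* $A$-functors of Jaffe [5] form the smallest class which contains $\underline M$ for each finitely generated $M$ and is closed under finite limits. The arrows in these limits need not be linear. Likewise, a group law on a coherent functor need not be related to addition in the modules from which the functor is built.

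A functor $G$ on schemes over $X$ is *locally coherent* if it is a Zariski sheaf and $X$ is covered by open sets $\operatorname{Spec}A$ for which $B\mapsto G(\operatorname{Spec}B)$ is a coherent $A$-functor. This includes the coherent and locally coherent $X$-functors of [5, §5], since restriction to an open set preserves limits.

### Finiteness theorems (introductory remarks)

The main theorem of [5], stated below as (2.1), says that $G(X)$ is linear when $G$ is group-valued and locally coherent, and it limits the torsion in $G(X)$. Jaffe carries the functor to an artinian base, through a faithfully flat extension and a finite push-forward, and then through a Witt vector construction, checking coherence by induction on the way the functor is built. He arrives at an affine algebraic group over a field and invokes its linearity. The torsion statements are deduced last. We know of no other proof in the literature.

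Here we leave the functor over $A$ and write down a representation of $G(A)$ at once (1.1). The torsion statements then follow from the factorization of $x^n-1$, without descent, algebraic groups, Cohen's theorem or Witt vectors. The last two appear only in the passage from modules to fields, where they are applied to matrices. The whole proof is in §§1–2.

Taking the span of the translates of a function is the classical way to linearize an affine algebraic group [9, §§3.3–3.4]. The new point is that the ring of all functions $G(A)\to A$ can replace the coordinate ring, which $G$ need not have. Jaffe noted both properties of coherent functors that we use [5, 1.1, 6.5], and he used a product ring for another purpose in [5, 6.10]. The linearity of automorphism groups of noetherian modules is due to Wehrfritz [10]. We prove the form we need, using Witt coordinates in the manner of Greenberg [2]. Primary decomposition and reduction of roots of unity to residue fields are used as in [5, §8].

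The remaining sections treat companion results of [5]: the arithmetic refinement (§3), the Picard group (§4), and module-coherent functors (§5). For schemes of finite type over a field, Guralnick, Jaffe, Raskind and Wiegand [4] study torsion in the Picard group by étale cohomology. No result of [4] or [5] is used below.

**Conventions**

- Rings are commutative, except for rings of endomorphisms and matrices. The ring $A$ and the scheme $X$ are noetherian.
- $k(x)$ and $k(\mathfrak p)$ denote residue fields, and $M^S$ is the set of all functions $S\to M$.
- For an abelian group $H$, we write ${}_nH$ for the kernel of multiplication by $n$.

## 1. Coherent functors

**Theorem 1.1.** *If $G$ is a group-valued coherent $A$-functor, then $G(A)$ embeds in $\operatorname{Aut}_A(N)$ for some finitely generated $A$-module $N$.*

We need two observations.

**Lemma 1.2.** *A coherent $A$-functor preserves arbitrary products of algebras, and it embeds, as a set-valued functor, in $\underline M$ for some finitely generated $M$.*

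*Proof.* Both properties hold for $\underline M$, since tensoring with a finitely presented module commutes with products. Both pass to finite limits. Indeed, limits commute with products, a limit is a subfunctor of the product of its terms, and $\underline M\times\underline{M'}=\underline{M\oplus M'}$. ∎

**Lemma 1.3.** *Let a group $\Gamma$ act faithfully on a set $S$, and let $\phi:S\to M$ be an injective function into an $A$-module. Suppose that there are finitely many functions $c_i:\Gamma\to A$ and $f_i:S\to M$ such that*
$$\phi(gx)=\sum_i c_i(g)f_i(x)\qquad(g\in\Gamma,\ x\in S).\tag{$*$}$$
*Then the translates $\phi_g:x\mapsto\phi(gx)$ span a finitely generated submodule of $M^S$. The group $\Gamma$ acts on this submodule linearly and faithfully, permuting the translates.*

*Proof.* The span lies in $\sum Af_i$, and $A$ is noetherian. The linear action $(hf)(x)=f(h^{-1}x)$ on $M^S$ satisfies $h\phi_g=\phi_{gh^{-1}}$. If $h\phi=\phi$, then $h$ fixes every point of $S$ because $\phi$ is injective, so $h=1$. ∎

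*Proof (of 1.1).* By (1.2), choose an embedding $\phi:G\to\underline M$ of set-valued functors. Put $\Gamma=G(A)$ and $C=A^\Gamma$. By (1.2) again, $G(C)=\Gamma^\Gamma$. Let $u\in G(C)$ correspond to the identity map of $\Gamma$. Thus the map $C\to A$ given by evaluation at $g$ carries $u$ to $g$.

Let $u_1,u_2\in G(C\otimes_AC)$ be the images of $u$ under the two canonical maps $C\to C\otimes_AC$. Like any tensor, $\phi(u_1u_2)$ is a finite sum:
$$\phi(u_1u_2)=\sum_i m_i\otimes a_i\otimes b_i\ \in\ M\otimes_AC\otimes_AC.$$
For $g,x\in\Gamma$, the algebra map $a\otimes b\mapsto a(g)b(x)$ carries $u_1$ to $g$ and $u_2$ to $x$, and hence $u_1u_2$ to $gx$. By naturality of $\phi$,
$$\phi(gx)=\sum_i a_i(g)\,b_i(x)\,m_i .$$
This is $(*)$ for the action of $\Gamma$ on itself by left multiplication. Apply (1.3). ∎

## 2. Global sections

The following is Theorem 8.1 of [5], together with the consequences drawn in [5, 8.2]. Part (a) is slightly sharper than the statement there, which allows finitely generated extensions of the residue fields.

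**Theorem 2.1.** *Let $G$ be a group-valued locally coherent functor over $X$.*

*(a) The group $G(X)$ embeds in $\mathrm{GL}_d(k(x_1))\times\cdots\times\mathrm{GL}_d(k(x_s))$ for some $d$ and some points $x_1,\dots,x_s\in X$.*

*(b) Let $H$ be an abelian subgroup of $G(X)$. There is a finite set $\Sigma$ of prime numbers, none invertible on $X$, such that ${}_nH$ is finite for every $n$ prime to $\Sigma$.*

*(c) If moreover $X$ is essentially of finite type over $\mathbb Z$ or $\mathbb Z_p$, then $H$ has only finitely many elements of finite order prime to $\Sigma$.*

By (1.1), the question is one about automorphisms of modules. We treat torsion first.

**Proposition 2.2.** *Let $N$ be a finitely generated $A$-module, and let $H\subset\operatorname{Aut}_A(N)$ be an abelian subgroup. Then $H$ satisfies (b) for $X=\operatorname{Spec}A$. It satisfies the conclusion of (c) if each residue field of $A$ is finitely generated over a prime field or over $\mathbb Q_p$.*

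*Proof.* The $A$-subalgebra $R$ of $\operatorname{End}_A(N)$ generated by $H$ is commutative and module-finite over $A$. So it has finitely many associated primes $\mathfrak q_1,\dots,\mathfrak q_t$. Let $\Sigma$ be the set of nonzero characteristics of the fields $k(\mathfrak q_i)$. No member of $\Sigma$ is invertible in $A$.

The elements of $H$ of finite order prime to $\Sigma$ inject into $\prod k(\mathfrak q_i)^*$. To see this, suppose that $x^n=1$ with $n$ prime to $\Sigma$, and that $x\equiv1$ modulo every $\mathfrak q_i$. Then $y=1+x+\cdots+x^{n-1}\equiv n\not\equiv0$ modulo every $\mathfrak q_i$, so $y$ is not a zero-divisor. Since $(x-1)y=0$, we get $x=1$.

Hence $|{}_nH|\le n^t$ for $n$ prime to $\Sigma$. Under the extra hypothesis, each $k(\mathfrak q_i)$ is finitely generated over a prime field or $\mathbb Q_p$. Its roots of unity therefore lie in a finite field, a number field or a finite extension of $\mathbb Q_p$, and so are finite in number. ∎

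For linearity we use two classical facts.

- **Cohen's theorem** ([7, §§28–29], [8]). Let $L$ be a local ring with nilpotent maximal ideal and residue field $k$. If $\operatorname{char}k=0$, the map $L\to k$ has a ring section. If $\operatorname{char}k=p$, there is a discrete valuation ring $V$, depending only on $k$, with uniformizer $p$ and residue field $k$, and $V\to k$ lifts to a ring map $V\to L$.
- **Witt vectors.** For $k$ of characteristic $p$, the ring $W_e(k)$ is the set $k^e$, with ring operations given by polynomials over $\mathbb Z$ in the components. It is local of characteristic $p^e$, with nilpotent maximal ideal and residue field $k$. We put $W_1(k)=k$ in characteristic zero too.

**Proposition 2.3** (cf. [10]). *If $N$ is a finitely generated $A$-module, then $\operatorname{Aut}_A(N)$ embeds in $\prod_{\mathfrak p\in\operatorname{Ass}N}\mathrm{GL}_d(k(\mathfrak p))$ for some $d$.*

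*Proof.* Take a primary decomposition $0=\bigcap Q(\mathfrak p)$ in $N$. For $m$ large, each $N/Q(\mathfrak p)$ is killed by $\mathfrak p^m$, and it embeds in its localization at $\mathfrak p$. So $N$ embeds in $\prod N_{\mathfrak p}/\mathfrak p^mN_{\mathfrak p}$. Fix $\mathfrak p$, and put
$$k=k(\mathfrak p),\qquad B=A_{\mathfrak p}/\mathfrak p^mA_{\mathfrak p},\qquad S=N\otimes_AB.$$
It suffices to embed the image $\Gamma$ of $\operatorname{Aut}_A(N)\to\operatorname{Aut}_B(S)$ in some $\mathrm{GL}_d(k)$.

By Cohen's theorem, $B$ has a subring $\Lambda$ mapping onto $k$, with $\Lambda\cong k$ or $\Lambda\cong V/p^eV$. In the first case put $e=1$. In both cases $\Lambda$ embeds in $W_e(k)$: for the second, apply Cohen's theorem to $W_e(k)$, whose characteristic is exactly $p^e$.

The $\Lambda$-module $S$ has finite length. It is therefore a finite direct sum of cyclic modules, each isomorphic to an ideal of $\Lambda$. This gives an injection
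$$\phi:\ S\ \subset\ \Lambda^r\ \subset\ W_e(k)^r=k^{er}.$$
Since $\Lambda$ is self-injective, each $g\in\Gamma$ is the restriction of an $r\times r$ matrix $T_g$ over $\Lambda$. Hence the coordinates of $\phi(gx)$ are fixed polynomials over $\mathbb Z$ in the coordinates of $\phi(x)$ and the Witt components of the entries of $T_g$. Collecting terms gives $(*)$, with each $c_i(g)$ a monomial in those components. Apply (1.3) over the field $k$. ∎

*Proof (of 2.1).* Cover $X$ by finitely many open sets $\operatorname{Spec}A_j$ on which $G$ is coherent. The sheaf property and (1.1) give
$$G(X)\ \subset\ \prod_jG(A_j)\ \subset\ \prod_j\operatorname{Aut}_{A_j}(N_j),$$
with each $N_j$ finitely generated. Part (a) follows from (2.3). For (b) and (c), apply (2.2) to the projections of $H$, and take the union of the resulting sets of primes. ∎

## 3. Global sections over a base of finite type

The same representation gives the arithmetic linearity of [5, 9.1].

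**Theorem 3.1.** *In (2.1), suppose that $X$ is of finite type over $\mathbb Z$. Then $G(X)$ embeds in $\mathrm{GL}_d(D)$ for some $d$ and some finitely generated ring $D$.*

*Proof.* A finite product of finitely generated rings is finitely generated. So it suffices to show, in the proof of (2.3) with $A$ of finite type over $\mathbb Z$, that $\Gamma$ acts by matrices over a finitely generated subring of $k$.

The ring $\operatorname{End}_A(N)$ is finitely generated. For each member of a finite generating set, choose a matrix over $\Lambda$ extending its action on $S$. Let $D\subset k$ be generated by the Witt components of the entries of these matrices. We may then choose every $T_g$ with entries in the ring $\Lambda\cap W_e(D)$, so that all $c_i(g)$ lie in $D$.

Choose a basis of the representation from among the translates $\phi_g$. Extend its coordinate forms $\lambda_j$ linearly to all functions $S\to k^{er}$, and adjoin the finitely many elements $\lambda_j(f_i)$ to $D$. By $(*)$, every translate now has coordinates in $D$. Since $\Gamma$ permutes the translates, its matrices have entries in $D$. ∎

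The torsion clause of [5, 9.1] is (2.1b). It must be read for abelian groups, since $\mathrm{GL}_2(\mathbb Z[1/2])$ has infinitely many involutions.

## 4. Torsion in the Picard group

**Theorem 4.1** ([5, 10.9, 10.10]). *Let $X$ be of finite type over $\mathbb Z$, and either reduced or affine. Then ${}_p\operatorname{Pic}(X)$ is zero for all but finitely many primes $p$, and it is finite for every $p$ invertible on $X$.*

As in [5], we use the classical finiteness theorems going back to Roquette [6, Ch. 2, §7]. For $Y$ of finite type over $\mathbb Z$, the group $\mathcal O(Y)^*$ is finitely generated if $Y$ is reduced, and $\operatorname{Pic}(Y)$ is finitely generated if $Y$ is normal.

We also follow [5] in comparing $X$ with its normalization, but the map $x\mapsto x\otimes x^{-1}$ replaces the automorphism functors used there. The next lemma is Grothendieck's factorization into strict epimorphisms ([3]; see also [1, XII, §2]). We include a proof.

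**Lemma 4.2.** *Let $A\subset A'$ be a module-finite ring extension. There is a chain of rings $A=A_0\subset\cdots\subset A_m=A'$ such that, with $R_i=A_i\otimes_{A_{i-1}}A_i$,*
$$A_{i-1}=\{x\in A_i:\ x\otimes1=1\otimes x\text{ in }R_i\}.$$

*Proof.* Since $A'$ is a noetherian $A$-module, it suffices to find a first step $E\ne A$ when $A'\ne A$. Among the rings $A\subsetneq E\subset A'$, choose one whose conductor $\mathfrak p=\operatorname{Ann}_A(E/A)$ is maximal under inclusion.

For $a\in A\setminus\mathfrak p$, the ring $A+aE\ne A$ has conductor $(\mathfrak p:a)$, which must equal $\mathfrak p$. So $\mathfrak p$ is prime. Let $T\subset E$ be the inverse image of $A_{\mathfrak p}\subset E_{\mathfrak p}$. The conductor of this ring contains both $\mathfrak p$ and an element outside $\mathfrak p$, so $T=A$.

Now suppose that $x\otimes1=1\otimes x$ in $E\otimes_AE$. By linear algebra, the image of $x$ in $E\otimes_Ak(\mathfrak p)$ is a scalar multiple of $1$. Its image in $E_{\mathfrak p}$ thus lies in $A_{\mathfrak p}+\mathfrak pE_{\mathfrak p}=A_{\mathfrak p}$. Hence $x\in T=A$. ∎

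**Proposition 4.3.** *Let $X$ be reduced, with finite normalization $\pi:X'\to X$, and put $\mathcal C=\pi_*\mathcal O_{X'}^*/\mathcal O_X^*$. Then $\mathcal C(X)$ has a finite filtration in which each quotient embeds in a group $R^*$, with $R$ module-finite over the ring of an affine open subset of $X$. In particular, $H=\mathcal C(X)$ satisfies (2.1b) and (2.1c).*

*Proof.* By the sheaf property we may assume that $X=\operatorname{Spec}A$. Apply (4.2) to the normalization of $A$, and let $\mathcal O_i,\mathcal R_i$ be the sheaves of algebras on $X$ associated to $A_i,R_i$. The equality in (4.2) is preserved by localization. So the homomorphism
$$\mathcal O_i^*\to\mathcal R_i^*,\qquad x\mapsto x\otimes x^{-1},$$
has kernel $\mathcal O_{i-1}^*$. The global sections of the subsheaves $\mathcal O_i^*/\mathcal O_0^*$ of $\mathcal C$ therefore give the filtration. For the last assertion, apply (2.2) to $R^*\subset\operatorname{Aut}_A(R)$, and note that its conclusions pass to subgroups and extensions. ∎

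*Proof (of 4.1).* Since $\operatorname{Pic}(A)=\operatorname{Pic}(A_{\rm red})$, we may assume that $X$ is reduced. Its normalization $X'$ is finite over it. By the Leray sequence, $H^1(X,\pi_*\mathcal O_{X'}^*)$ embeds in $\operatorname{Pic}(X')$. So there is an exact sequence
$$0\to Q\to\mathcal C(X)\to\operatorname{Pic}(X)\to\operatorname{Pic}(X'),$$
in which $Q=\mathcal O(X')^*/\mathcal O(X)^*$ and $\operatorname{Pic}(X')$ are finitely generated. It suffices to prove both assertions for $K=\mathcal C(X)/Q$. The second follows from (4.3) and the exact sequence ${}_p\mathcal C(X)\to{}_pK\to Q/pQ$.

For the first, call an abelian group $H$ *generically free* if $H[1/n]$ is a free $\mathbb Z[1/n]$-module for some $n\ge1$. This property passes to subgroups and extensions. It also passes to quotients by finitely generated subgroups, since finitely many elements of a free module lie in a free summand of finite rank. Every finitely generated module over a finitely generated ring has the property, by generic freeness [7, Theorem 24.1].

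Let $R$ be a finitely generated ring with nilradical $J$. The subgroups $1+J^i$ give a finite filtration of $R^*$, with quotients $(R/J)^*$ and $J^i/J^{i+1}$ for $i\ge1$. So $R^*$ is generically free. By (4.3), so are $\mathcal C(X)$ and $K$. Thus for some $n$ we have ${}_pK=0$ whenever $p\nmid n$. ∎

## 5. Module-coherent functors

This section is independent of the others. Here each $F(B)$ is a $B$-module, and all morphisms are linear. The iterated finite limits of the functors $\underline M$ in this category are called *module-coherent*. All $A$-modules named below are finitely generated. For $f:M\to N$, write $K_f\subset\underline M$ for the functor $B\mapsto\ker(f\otimes B)$.

**Theorem 5.1** ([5, 2.7–2.9]). *The functors isomorphic to some $K_f$ are closed under kernels, images and cokernels. Hence they are exactly the module-coherent functors.*

The pushout and the homogeneity argument below are Jaffe's. In the following order they require no induction.

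*Proof.* We make three observations.

(i) Given $g:E\to M$ and $h:E\to N$, we have $g(K_h)=K_\gamma$, where $\gamma$ is the natural map $M\to(M\oplus N)/(g,h)E$. This follows from right exactness of the tensor product.

(ii) Every $K_f$ equals $g(K_h)$ for some $g:A^a\to M$ and $h:A^a\to A^b$. Indeed, choose a surjection $\pi:A^m\to M$, a presentation $\delta:A^r\to A^b$ of $N$, and a lift $f':A^m\to A^b$ of $f\pi$. Put $g(x,y)=\pi x$ and $h(x,y)=f'x-\delta y$.

(iii) For $h:A^a\to A^b$, every morphism $\tau:K_h\to\underline P$ is induced by a map $\alpha:A^a\to P$. Indeed, $K_h$ is represented by a quotient $C$ of $A[x_1,\dots,x_a]$ by linear forms, with universal element $x=(x_i)$. Over $C[t]$ we have $\tau(tx)=t\tau(x)$. So $\tau(x)\in P\otimes C$ is homogeneous of degree one, say $\sum p_i\otimes x_i$, and the $p_i$ define $\alpha$.

Now let $\sigma:K_f\to K_\beta\subset\underline P$ be a morphism. Choose $g,h$ by (ii), and $\alpha$ inducing $\sigma g$ by (iii). Then
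$$\ker\sigma=g(K_{(h,\alpha)}),\qquad\operatorname{im}\sigma=\alpha(K_h).$$
Both have the required form by (i). Writing $\operatorname{im}\sigma=K_\gamma\subset\underline P$, we get $\operatorname{coker}\sigma\cong\gamma(K_\beta)$, and (i) applies again. Finally, the $K_f$ are closed under finite products, and every finite limit is built from finite products and kernels. ∎
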